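\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}\newcommand{\bR}{\mathbf R}\newcommand{\1}{\mathbf 1}
\newcommand{\fD}{\mathfrak D}\newcommand{\fd}{\mathfrak d}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
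\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\Herm}{Herm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Nets of standard subspaces determine\\ quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ be a Haag--Kastler net on Minkowski space of dimension $d\ge 2$ with vacuum $\Omega$. For a finite union $\cO$ of spacelike separated double cones, the hermitian elements of $\cA(\cO)$ generate from $\Omega$ a standard subspace $\sH_\cA(\cO)$. We consider nets that are determined by their point fields and satisfy two standard phase space conditions, and we assume that the point fields create a total set of vectors from $\Omega$ and that only the constant ones are positive. For such nets we show that the family $\sH_\cA(\cO)$, up to unitary equivalence, determines $\cA$ up to isomorphism. Even the modular operators of these subspaces suffice. We assume neither conformal symmetry, nor a mass gap, nor that the theory is free. The statement becomes false if only single double cones are used.
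\end{abstract}

\tableofcontents

\section{Introduction}

A von Neumann algebra $\cM\subseteq B(\cH)$ with a cyclic and separating unit vector $\Omega$ determines the closed real subspace
\[ \sH:=\overline{\{M\Omega : M=M^*\in\cM\}} .\]
This subspace is \emph{standard}: $\sH\cap i\sH=\{0\}$ and $\sH+i\sH$ is dense. Knowing $\sH$ is the same as knowing the modular operator $\Delta$ and the modular conjugation $J$ of $(\cM,\Omega)$. Indeed, $\sH$ is the fixed space of $J\Delta^{1/2}$, and $\Dom(\Delta^{1/2})=\sH+i\sH$ (\cite{Lo08}). A single standard subspace does not determine the algebra. Connes' reconstruction of $\cM$ requires in addition the natural cone and an orientation (\cite{Co74}).

In Algebraic Quantum Field Theory a model is a net of von Neumann algebras $\cA(\cO)$ with a vacuum vector, so that it comes with a net of standard subspaces $\sH_\cA(\cO)$. These linear nets are much easier to study. Brunetti, Guido and Longo construct them from representations of the Poincar\'e group (\cite{BGL02}), and Neeb and \'Olafsson from representations of far more general Lie groups (\cite{NO21}; see \cite{Ne25} for a survey). The usual way back to algebras is second quantization, which produces free fields and not the net one started with. This raises a basic question on the scope of the whole method:
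\begin{itemize}
\item[(Q)] How much of a quantum field theory is contained in its net of standard subspaces?
\end{itemize}
The common view, expressed in the introduction of \cite{NO21} and in \cite{Sr01}, is that the geometry survives but the algebras do not. For wedge regions this is clear, because their standard subspaces only depend on the representation of the space-time symmetries.

In this paper we show that nothing is lost if disconnected regions are included. We call a finite union of double cones with mutually spacelike closures a \emph{multicone}, and we write $\Delta^\cA_\cO$ for the modular operator of $\sH_\cA(\cO)$. We call a net \emph{admissible} if it satisfies the following conditions, which are made precise in Definition~\ref{def:adm}:
\begin{itemize}
\item[(A1)] Bostelmann's microscopic phase space condition holds.
\item[(A2)] Modular nuclearity holds for one inclusion of double cones.
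\item[(A3)] Only constant point fields are pointwise positive.
\item[(A4)] The point fields create a total set of vectors from the vacuum.
\end{itemize}

\begin{thm}[Rigidity Theorem]\label{thm:main}
Let $\cA$ and $\cB$ be admissible nets on $\R^{1,d-1}$, $d\ge2$, which are both generated by their point fields or both Haag dual. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] There is a unitary $\Gamma$ with $\Gamma\Omega_\cB=\Omega_\cA$ and $\Gamma\cB(\cO)\Gamma^*=\cA(\cO)$ for all double cones $\cO$.
\item[\rm(b)] There is a unitary $T$ with $T\sH_\cB(\cO)=\sH_\cA(\cO)$ for all multicones $\cO$.
\item[\rm(c)] There is a unitary $T$ with $T\Delta^\cB_\cO T^*=\Delta^\cA_\cO$ for all multicones $\cO$.
\end{itemize}
\end{thm}

Thus the vacuum modular Hamiltonians determine all Wightman functions, and with them the operator product expansions and the $S$-matrix. In particular, a net in this class which has the standard subspaces of a free field is free. Conditions (A1)--(A4) are expected to hold in interacting theories with a scaling limit and finitely many fields below each scaling dimension. They are known for free fields (Remark~\ref{rem:adm}); we do not verify them in an interacting model.

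Two features of the problem shape the proof. First, double cones are not enough: there are non-isomorphic nets for which (b) holds for all double cones (Example~\ref{ex:gassmann}). Second, the unitary $T$ is in general not an isomorphism. For $\cA=\cB$ one can always take the reflection in $\Omega^\perp$, and for a free field any $\{\pm1\}$-valued function of the particle number. So $\Gamma$ has to be constructed.

The closest earlier work known to us concerns conformal theories. Ag\'on, Bueno and Casini extract certain structure constants from the tripartite information of distant balls (\cite{ABC22}), as part of a program to characterize a theory by its vacuum entanglement (see \cite{ACGP24}). For vertex operator algebras, the information contained in higher genus partition functions is studied in \cite{GV09} and \cite{CC26}. Weiner's algebraic Haag Theorem (\cite{We11}) goes in the opposite direction, as it recovers the vacuum from the algebras. Our analysis of point fields rests on the work of Fredenhagen--Hertel and Bostelmann (\cite{FH81,Bo05a,Bo05b}). Further sources are named where they are used.

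\medskip
\nin{\bf Content of this paper:} In Section~\ref{sec:2} we compare products of point fields in two nets with the same modular operators (Proposition~\ref{prop:loc}). In Section~\ref{sec:3} we prove that a field, applied at a very small scale, decouples from all other fields. Together, these results show that products of fields of $\cB$ are unique finite linear combinations of products of fields of $\cA$ at the same points.

Section~\ref{sec:4} is devoted to the transition matrices between the two products. Their leading parts turn out to be constant unitaries which form a symmetric cocycle. We trivialize this cocycle by invariant theory, after which the transition matrices are unipotent (Theorem~\ref{thm:unip}). In Section~\ref{sec:5} we show that a unipotent transition can only come from a generalized free field which splits off from both theories (Theorem~\ref{thm:wick}). On this factor the isomorphism is obtained by second quantization, and this completes the proof. Two auxiliary estimates are proved in Appendix~\ref{app}.

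\subsection*{Notation}
\begin{itemize}
\item Scalar products are antilinear in the first argument.
\item $G$ is the connected Poincar\'e group, and $h$ generates the boosts in the $(x_0,x_1)$-plane. Double cones are the $G$-translates of $\cO_r:=\{x:|x_0|+|\mathbf x|<r\}$.
\item We fix $0\le f\in C_c^\infty(\cO_1)$ with $\int f=1$ and put $f_{r,x}(y):=r^{-d}f((y-x)/r)$.
\item In euclidean space $\R^d$ we write $\R^d_\pm:=\{\pm x_0>0\}$, $e_0:=(1,\mathbf 0)$ and $\theta(x_0,\mathbf x):=(-x_0,\mathbf x)$. As $d\ge2$, the manifold of configurations of $n$ distinct points in $\R^d$ or in $\R^d_+$ is connected.
\item Asymptotic statements in $r$ refer to $r\to0^+$.
\end{itemize}

\section{Point fields of admissible nets}\label{sec:2}

In this section we introduce our class of nets and prove the estimate through which the modular operators of multicones enter the argument. We then pass to euclidean points, where the rest of the paper takes place.

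\subsection{Admissible nets}

A \emph{net} assigns to each double cone a von Neumann algebra $\cA(\cO)\subseteq B(\cH)$. It is isotone, local and covariant under a unitary representation $U$ of $G$ which satisfies the spectrum condition. The kernel of the Hamiltonian $H$ is spanned by a $G$-fixed unit vector $\Omega$, and $\omega:=\la\Omega,\cdot\,\Omega\ra$. The algebra of a multicone is generated by those of its components. The algebra $\cA(\cW)$ of a wedge is generated by those of the double cones with closure in $\cW$.

We put $\Lambda:=\1+H$ and $\cH^\infty:=\bigcap_n\Dom(H^n)$, and we write $\cH^{-\infty}$ for the corresponding space of distribution vectors. For a linear map $\alpha\colon\cH^\infty\to\cH^{-\infty}$, considered also as a sesquilinear form, let $|\alpha|_\ell:=\|\Lambda^{-\ell}\alpha\Lambda^{-\ell}\|$.

\begin{defn}[\cite{FH81}]
A \emph{point field} is a form $\phi$ which, for some $\ell\in\N$, lies in the $|\cdot|_\ell$-closure of $\cA(\cO_r)$ for every $r>0$. We write $V=V_\cA$ for the space of point fields.
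\end{defn}

The space $V$ is invariant under adjoints, Lorentz transformations and $[H,\cdot]$. The smeared fields $\phi(g)=\int g(x)U(x)\phi U(-x)\,dx$ are mutually local Wightman fields on $\cH^\infty$, and their closures are affiliated with the local algebras (\cite{FH81}; cf.\ Lemma~\ref{lem:smear}). The net is \emph{generated by its point fields} if these closures, for $g\in C_c^\infty(\cO)$, generate $\cA(\cO)$. It is \emph{Haag dual} if $\cA(\cO)=\bigcap_{\cW\supseteq\cO}\cA(\cW)$ for all double cones.

\begin{defn}\label{def:adm}
The net $\cA$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] For every $\gamma>0$ there are a finite dimensional $*$-invariant subspace $F\subseteq V$ and constants $\ell,K$ such that each $A\in\cA(\cO_r)$, $r\le1$, has $|\cdot|_\ell$-distance at most $Kr^\gamma\|A\|$ from $F$.
\item[(A2)] For some $0<\rho<\rho'$, the map $\cA(\cO_\rho)\to\cH$, $A\mapsto\Delta_{\cO_{\rho'}}^{1/4}A\Omega$, is $\frac13$-nuclear. This means that it is a sum of rank one maps $\Theta_m$ with $\sum_m\|\Theta_m\|^{1/3}<\infty$.
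\item[(A3)] Every $\phi\in V$ which is a positive form lies in $\C\1$.
\item[(A4)] The vectors $\phi(g)\Omega$, $\phi\in V$, $g\in C^\infty_c(\R^{1,d-1})$, are total in $\cH$.
\end{itemize}
For $d=2$ we also require that $h$ is diagonalizable on $V$ with integral eigenvalues.
\end{defn}

By (A4) and the Reeh--Schlieder argument, $\Omega$ is cyclic and separating for the algebras of all multicones. In particular, $\phi\mapsto\phi\Omega\in\cH^{-\infty}$ is injective on $V$. We thus obtain on $V$ the scalar products
\[ (\phi,\psi)_r:=\la e^{-rH}\phi\Omega,e^{-rH}\psi\Omega\ra,\qquad r>0 .\]
The corresponding norms $\|\phi\|_r$ increase as $r$ decreases. The subspaces
\begin{equation}\label{eq:Vk}
V_k:=\{\phi\in V:\|\phi\|_r+\|\phi^*\|_r=O(r^{-k})\},\qquad k\in\N_0,
\end{equation}
exhaust $V$, and they are Lorentz invariant by the spectrum condition.

\begin{rem}\label{rem:adm}
(a) Condition (A1) follows from the microscopic phase space condition by \cite[\S III]{Bo05a}. Condition (A2) is a form of modular nuclearity (\cite{BDL90,LS16}).

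\nin(b) Condition (A3) holds whenever the fields have scaling limits (cf.\ \cite{Fe05}). In fact, let $\phi\ge0$ be non-constant and $X_r:=\phi(f_{r,0})$. Then $\omega(X_r^2)\to\infty$ by \eqref{eq:V0} below, and $\omega(X_r^2)^2\le\omega(\phi)\omega(X_r^3)$ by the Cauchy--Schwarz inequality. So the normalized three-point function $\omega(X_r^3)/\omega(X_r^2)^{3/2}$ diverges along every sequence of scales.

\nin(c) For the massive free scalar field in dimension $d\ge4$, (A1) is proved in the appendix of \cite{Bo05a} and (A2) in \cite{LS16}. The point fields are the Wick polynomials in the field and its derivatives, so that (A3) follows from (b). If a vector of bounded energy is orthogonal to all $\phi(g)\Omega$, then all moments of its compactly supported $n$-particle wave functions vanish. This implies (A4).
\end{rem}

\subsection{Products of point fields and modular operators}

Let $\cT_n$ be the tube of all $z\in(\C^d)^n$ for which $\operatorname{Im}z_1$ and all $\operatorname{Im}(z_{j+1}-z_j)$ lie in the open forward light cone. For forms with $|\alpha_j|_\ell<\infty$, the $\cH$-valued function
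\[ \Psi_z(\alpha_1\otimes\cdots\otimes\alpha_n):=U(z_1)\alpha_1U(z_2-z_1)\alpha_2\cdots U(z_n-z_{n-1})\alpha_n\Omega \]
is holomorphic on $\cT_n$. Its boundary value is the distribution $\alpha_1(x_1)\cdots\alpha_n(x_n)\Omega$.

\begin{prop}\label{prop:loc}
Let $\cA$ and $\cB$ be admissible nets with the same $U$, the same $\Omega$ and the same modular operators for all multicones. Given $n$ and $k$, there is a finite dimensional subspace $F\subseteq V_\cA$ with the following property. Let $\phi_1,\dots,\phi_n\in V_\cB$ be hermitian, and suppose that, for every $x$, the vectors
\[ \xi_{r,x}:=\phi_1(f_{r,x_1})\cdots\phi_n(f_{r,x_n})\Omega\quad\text{satisfy}\quad\|\xi_{r,x}\|=O(r^{-k}).\]
Put $u_0:=\phi_1\otimes\cdots\otimes\phi_n$ and let $u_1,\dots,u_N$ be a basis of $F^{\otimes n}$. Then $\Psi_z(u_0),\dots,\Psi_z(u_N)$ are linearly dependent for every $z\in\cT_n$.
\end{prop}

\begin{proof}
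We choose $F$ and $\ell$ as in (A1) for some $\gamma>2^nk$. We fix a double cone $\cO$. Let $\cX$ be the non-empty open set of all $x$ for which the closures of $\cO,\cO_{\rho'}+x_1,\dots,\cO_{\rho'}+x_n$ are mutually spacelike.

\nin{\bf Step 1:} Values at spacelike points. Let $\Phi\in\sH_\cA(\cO)$ and let $\alpha_j\in\cA(\cO_\rho)+V_\cA$ be hermitian. By Lemma~\ref{lem:smear}(c) and locality, $\la\Phi,\Psi_z(\alpha_1\otimes\cdots\otimes\alpha_n)\ra$ has real boundary values on $\cX$. By the Edge-of-the-Wedge Theorem, it extends holomorphically to a neighborhood of $\cX$. We write $g_\Phi(x,\alpha_1\otimes\cdots\otimes\alpha_n)$ for its value in $x\in\cX$. By linearity, this is defined for all $\Phi\in\cA(\cO)\Omega$ and for non-hermitian $\alpha_j$. As
\[ \cA(\cO)\Omega\subseteq\Dom(\Delta_\cO^{1/2})=\sH_\cB(\cO)+i\sH_\cB(\cO),\]
the same argument defines $g_\Phi(x,u_0)$, and $g_\Phi(x,u_0)=\lim_{r\to0}\la\Phi,\xi_{r,x}\ra$.

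For fixed $\Phi$ and $x$ we claim that
\begin{equation}\label{eq:multi}
|g_\Phi(x,\alpha_1\otimes\cdots\otimes\alpha_n)|\le K|\alpha_1|_\ell\cdots|\alpha_n|_\ell .
\end{equation}
Consider the tube over a truncated, strictly smaller open convex cone. The holomorphic functions $g$ on this tube with $\sup|\operatorname{Im}z|^{2n\ell}|g(z)|<\infty$ and real boundary values on $\cX$ form a real Banach space. Evaluation in $x$ is a pointwise limit of evaluations in interior points, hence continuous by the Banach--Steinhaus Theorem. Since $\|\Lambda^\ell U(z)\Lambda^\ell\|=O(|\operatorname{Im}z|^{-2\ell})$ on such tubes, \eqref{eq:multi} follows.

\nin{\bf Step 2:} An estimate in the operator norm. Fix $x\in\cX$ and $\Phi=B_0^*\Omega$ with $B_0\in\cA(\cO)$, $\|B_0\|\le1$. Suppose that $g_\Phi(x,\cdot)$ vanishes on $F^{\otimes n}$. For small $r$ put $\cM_j:=\cA(\cO_r+x_j)$ and
\[ \eps_m(r):=\sup|\omega(B_0A_1\cdots A_mB)|,\qquad 0\le m<n,\]
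where $A_j$ and $B$ run through the unit balls of $\cM_j$ and $\cM_{m+1}\vee\cdots\vee\cM_n$. If we replace the $n$ operators in $\eps_{n-1}(r)$ one by one by their approximants in $F$, then (A1) and \eqref{eq:multi} give $\eps_{n-1}(r)=O(r^\gamma)$. Lemma~\ref{lem:nuc}, applied with $B_0A_1\cdots A_{m-1}$ in place of $B_0$, gives $\eps_{m-1}\le K\eps_m^{1/2}$. Hence $\eps_0(r)=O(r^{\gamma/2^{n-1}})$.

\nin{\bf Step 3:} An estimate in the Hilbert norm. Let $\cO(r):=\bigcup_j(\cO_r+x_j)$ and $A=A^*\in\cA(\cO(r))$. For $c>0$, spectral calculus gives $A=A'+A''$ with $\|A'\|\le c$ and $|A''|\le A^2/c$. As $B_0$ commutes with $A$, we get $|\omega(B_0A)|\le c\,\eps_0(r)+\|A\Omega\|^2/c$. Optimizing in $c$ and passing to the closure, we obtain
\[ |\la\Phi,\xi\ra|\le2\,\eps_0(r)^{1/2}\|\xi\|\quad\text{for}\quad\xi\in\sH_\cA(\cO(r)).\]
The vector $\xi_{r,x}$ lies in $\sH_\cB(\cO(r))$, so that $\|\Delta_{\cO(r)}^{1/2}\xi_{r,x}\|=\|\xi_{r,x}\|$. As the modular operators agree, $\xi_{r,x}=\xi'+i\xi''$ with $\xi',\xi''\in\sH_\cA(\cO(r))$ of norm at most $\|\xi_{r,x}\|$. Therefore $\la\Phi,\xi_{r,x}\ra=O(r^{\gamma/2^n-k})$, which means that $g_\Phi(x,u_0)=0$.

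\nin{\bf Step 4:} We have shown that, for $x\in\cX$, the functionals $\Phi\mapsto g_\Phi(x,u_j)$, $0\le j\le N$, are linearly dependent on $\cA(\cO)\Omega$. For $\Phi_0,\dots,\Phi_N\in\cA(\cO)\Omega$, the holomorphic function $\det(\la\Phi_i,\Psi_z(u_j)\ra)$ therefore vanishes on $\cX$, and hence on $\cT_n$. Since $\cA(\cO)\Omega$ is dense, the assertion follows.
\end{proof}

\begin{cor}
For an admissible net, the spaces $V_k$ are finite dimensional.
\end{cor}

\begin{proof}
For hermitian $\phi\in V_k$ we have
\[ \|\phi(f_{r,x})\Omega\|\le K\|(\1+rH)^{-k-1}\phi\Omega\|\le K\int_0^\infty t^ke^{-t}\|\phi\|_{rt}\,dt=O(r^{-k}).\]
Proposition~\ref{prop:loc}, with $\cB=\cA$ and $n=1$, now shows that $V_k\subseteq F$.
\end{proof}

\subsection{Euclidean points}

Let $\cA$ be admissible. The representation of the Lorentz group on $V_k$ extends holomorphically to $\SO_d(\C)$; for $d=2$ this is our additional requirement. So the point fields are tensor fields, $h$ is diagonalizable on $V$ with integral eigenvalues, and $\kappa:=e^{\pi ih}$ is an involution of $V$. The boosts act unitarily on $V_0\Omega\subseteq\cH$, hence trivially. By Mautner's Lemma, boost invariant vectors lie in $\ker H$, so that
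\begin{equation}\label{eq:V0} V_0=\C\1. \end{equation}
We need two classical theorems on tensor Wightman fields.

\medskip
\nin(W1) (Bisognano--Wichmann, \cite{BW76}) The modular group of the right wedge $\cW$ is given by $\Delta_\cW^{-it/2\pi}=U(\exp th)$. Its modular conjugation $J$ implements the reflection of $x_0$ and $x_1$, and
\begin{equation}\label{eq:pct} J\phi\Omega=(\kappa\phi^*)\Omega\quad\text{for}\quad\phi\in V. \end{equation}

The theorem describes the standard subspace generated by the fields in $\cW$ and shows that its symplectic complement is generated by the fields in the opposite wedge. By locality, this subspace equals $\sH_\cA(\cW)$. By Takesaki's Theorem, the fields in $\cW$ then generate $\cA(\cW)$. Since $\|\kappa\phi^*\|_r=\|\phi\|_r$ and Lorentz invariant subspaces of $V$ are $\kappa$-invariant, the condition on $\phi^*$ in \eqref{eq:Vk} is redundant.

For a finite subset $X\subseteq\R^d$, we write the elementary tensors in $V^{\otimes X}$ as formal commuting products $\prod_{x\in X}\phi_x(x)$. Identifying $\1(x)$ with $1$, we form the union $\cP$ of all spaces $V^{\otimes X}$, and the unions $\cP_\pm$ over $X\subseteq\R^d_\pm$. Elements with disjoint supports can be multiplied, and \emph{products are only written in this case}. The euclidean motion group acts on $\cP$, where $\SO_d(\R)\subseteq\SO_d(\C)$ also acts on $V$. We extend $\theta(\phi(x)):=\phi^*(\theta x)$ to an antilinear multiplicative involution of $\cP$. For $x_0\ge0$ we put $E(x):=U(ix_0,\mathbf x)=e^{-x_0H}U(0,\mathbf x)$.

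\medskip
\nin(W2) (Schwinger functions, \cite{Jo65,OS73}) There are linear maps $S\colon\cP\to\C$ and $\Psi\colon\cP_+\to\cH$ which depend real analytically on the configuration of points. The functional $S$ is invariant under euclidean motions, $S(\theta u)=\overline{S(u)}$, and
\[ \la\Psi(\theta v),\Psi(u)\ra=S(vu),\qquad\la\Psi(\theta v),\phi\Psi(u)\ra=S(v\,\phi(0)\,u)\quad\text{for}\quad v\in\cP_-,\ u\in\cP_+ .\]
For points with strictly increasing positive times,
\[ \Psi(\phi_1(x_1)\cdots\phi_n(x_n))=E(x_1)\phi_1E(x_2-x_1)\cdots\phi_n\Omega .\]

We put $\cD_X:=\Psi(V^{\otimes X})$, $\cD_{k,X}:=\Psi(V_k^{\otimes X})$ and $\cD:=\Psi(\cP_+)$. Each vector in $\cD$ lies in $\Dom(e^{aH})$ for some $a>0$. By (A4) and analytic continuation, the vectors $E(x)\phi\Omega$, $x\in\R^d_+$, are total in $\cH$. As $\cD$ is invariant under the semigroup $e^{-tH}$, it is dense in $\cH^\infty$.

\section{Factorization at short distances}\label{sec:3}

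Let $\cA$ be admissible. In this section we show that the identity dominates the product of a field with its adjoint at short distances, uniformly on finite dimensional spaces of fields. This fact will take the place of scale invariance.

For $\phi,\psi\in V$ we consider the form
\[ q_r(\phi,\psi)(\Phi,\Phi'):=\la e^{-rH}\phi e^{rH}\Phi,\ e^{-rH}\psi e^{rH}\Phi'\ra ,\]
and we measure forms with the norms $[\alpha]_a:=\|e^{-aH}\alpha e^{-aH}\|$, $a>0$. Part (a) of the following lemma is a variant of the operator product expansion in \cite{Bo05b}.

\begin{lem}\label{lem:ope}
Let $F\subseteq V$ be finite dimensional.
\begin{itemize}
\item[\rm(a)] There are a finite dimensional subspace $F'\subseteq V$ and sesquilinear maps $o_r\colon F\times F\to F'$, bounded by a power of $1/r$, such that $[q_r(\phi,\psi)-o_r(\phi,\psi)]_a=O(r)$ for all $a>0$.
\item[\rm(b)] For every $a>0$ there is a function $\eps(r)\to0$ such that
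\[ [q_r(\phi,\psi)-(\phi,\psi)_r\1]_a\le\eps(r)\|\phi\|_r\|\psi\|_r\quad\text{for all}\quad\phi,\psi\in F.\]
\end{itemize}
\end{lem}

\begin{proof}
Choose a Schwartz function $g$ with $\int g(t)e^{it\lambda}\,dt=e^{-\lambda}$ for $\lambda\ge-1$, and put $g_r(t):=g(t/r)/r$. The time-smeared field $\phi[g_r]$ from Lemma~\ref{lem:smear} coincides with $e^{-rH}\phi e^{rH}$ on vectors of energy at most $1/r$. Hence the form
\[ Q_r(\phi,\psi):=\phi[g_r]^*\psi[g_r] \]
on $\cH^\infty$ has vacuum expectation $(\phi,\psi)_r$, and $[Q_r-q_r]_a$ decays faster than any power of $r$. It suffices to prove both assertions for $Q_r$ and some norm $|\cdot|_\ell$.

\nin(a) Let $\phi,\psi$ belong to a basis of $F$. A smooth cutoff of $g_r$ to $|t|<r^{1/2}$ changes $Q_r$ by less than any power of $r$ (Lemma~\ref{lem:smear}(a)). After this cutoff, the closure $X$ of $\phi[g_r]$ is affiliated with $\cA(\cO_{\sqrt r})$. For $c>0$, the operator $A_\phi:=X1_{[0,c]}(|X|)$ lies in this algebra, $\|A_\phi\|\le c$, and
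\[ \|(X-A_\phi)\Phi\|\le c^{-1}\|X^*X\Phi\|\le Kc^{-1}r^{-N}\|\Lambda^N\Phi\| \]
for some $N$ that does not depend on $c$ and $r$. For $c=r^{-2N-1}$ we get $|Q_r(\phi,\psi)-A_\phi^*A_\psi|_N=O(r)$. Now (A1), with $\gamma=8N+6$, provides $F'$, $\ell$ and $o_r$ with $|Q_r(\phi,\psi)-o_r(\phi,\psi)|_\ell=O(r)$.

\nin(b) By polarization, it suffices to show that $|Q_{r_j}(\phi_j,\phi_j)-\1|_\ell\to0$ whenever $r_j\to0$ and $\|\phi_j\|_{r_j}=1$. As $\|\phi_j\|_1\le1$ for large $j$, the sequence $(\phi_j)$ is bounded in $F$. So the positive forms $Q_{r_j}(\phi_j,\phi_j)$ differ by $o(1)$ from fields $\chi_j\in F'$, and $\omega(\chi_j)\to1$. If $(\chi_j)$ were unbounded, a subsequence of $\chi_j/|\chi_j|_\ell$ would converge to a non-zero positive field with vacuum expectation $0$, which contradicts (A3). So $(\chi_j)$ is bounded. Each of its limit points is positive with vacuum expectation $1$, hence equal to $\1$ by (A3).
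\end{proof}

For $v\in\cP_-$, $u\in\cP_+$ and small $r$ we have
\begin{equation}\label{eq:qS}
S(v\,\phi^*(-2re_0)\psi(0)\,u)=q_r(\phi,\psi)\big(e^{rH}\Psi(\theta v),e^{-rH}\Psi(u)\big).
\end{equation}
Therefore (b) implies that
\begin{equation}\label{eq:fact}
S(v\,\phi^*(-2re_0)\psi(0)\,u)=(\phi,\psi)_r\,S(vu)+o(\|\phi\|_r\|\psi\|_r).
\end{equation}

We define
\[ \mu\colon V\otimes\cD\to\cH^{-\infty},\qquad\mu(\phi\otimes\Phi):=\phi\Phi ,\]
and we write $\|\cdot\|_r$ also for the Hilbert tensor norm on $(V,\|\cdot\|_r)\otimes\cD$. Part (b) of the next proposition is the analog of the non-degeneracy of vertex algebras in \cite{EK00}.

\begin{prop}\label{prop:inj}
{\rm(a)} $\|e^{-rH}\mu(w)\|=(1+o(1))\|w\|_r$, uniformly on each finite dimensional subspace of $V\otimes\cD$.

\nin{\rm(b)} The maps $\mu$ and $\Psi$ are injective. If $u\in\cP$ satisfies $S(\psi(y)u)=0$ for all $\psi\in V$ and all $y$ outside the support of $u$, then $u=0$.
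\end{prop}

\begin{proof}
(a) Write $w=\sum_i\phi_i\otimes\Phi_i$ with a fixed finite orthonormal system $(\Phi_i)$. Then
\[ \|e^{-rH}\mu(w)\|^2=\sum_{i,j}q_r(\phi_i,\phi_j)(e^{-rH}\Phi_i,e^{-rH}\Phi_j),\]
and Lemma~\ref{lem:ope}(b) applies.

\nin(b) By (a), $\mu$ is injective. By induction on $|X|$, so is $\Psi$ on $V^{\otimes X}$ if the points of $X$ have distinct times. Now let $u$ be as in the last assertion. After a euclidean motion, its points have distinct positive times. Then $\Psi(u)$ is orthogonal to the total set of all $E(x)\psi\Omega$, so that $u=0$. Finally, if $u\in\cP_+$ and $\Psi(u)=0$, then $S(\psi(y)u)$ vanishes for $y\in\R^d_-$, hence for all $y$ by analyticity, and thus $u=0$.
\end{proof}

The following lemma is our tool to produce new point fields.

\begin{lem}\label{lem:closed}
Let $\phi,\psi\in V$ and $r_j\to0$. Let $(b_j)$ be a bounded sequence in $\C$ and $(\psi_j)$ a sequence in a finite dimensional subspace of $V$. Suppose that
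\[ b_j\,S(v\,\phi(-2r_je_0)\psi(0)\,u)-S(v\,\psi_j(0)\,u) \]
converges for all $v\in\cP_-$ and $u\in\cP_+$. Then there is a $\chi\in V$ for which the limit equals $S(v\chi(0)u)$.
\end{lem}

\begin{proof}
By \eqref{eq:qS} and Lemma~\ref{lem:ope}(a), the first term is, up to $O(r_j)$, a matrix element of $b_je^{r_jH}o_{r_j}(\phi^*,\psi)e^{-r_jH}$. As $o_r$ grows only polynomially, we may replace the conjugation with $e^{r_jH}$ by a Taylor polynomial in $r_j[H,\cdot]$ of fixed degree. So the limit is a pointwise limit of forms from a fixed finite dimensional subspace of $V$, and such a subspace is closed.
\end{proof}

\section{Related nets}\label{sec:4}

We now compare the products of fields in two nets. The goal of this section is Theorem~\ref{thm:unip}, which asserts that, after a unitary conjugation, they agree up to terms of lower order in each factor.

\subsection{Transition matrices}

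\begin{defn}
Two admissible nets $\cA$ and $\cB$ are \emph{related} if they have the same $\cH$, $U$ and $\Omega$, and $\cD^\cA_X=\cD_X^\cB$ for all finite $X\subseteq\R^d_+$.
\end{defn}

\begin{prop}\label{prop:rel}
If $\cA$ and $\cB$ are admissible and $T$ is as in {\rm Theorem~\ref{thm:main}(c)}, then, after a change of the phase of $T$, the nets $\cA$ and $T\cB T^*$ are related.
\end{prop}

\begin{proof}
We may assume that $T=\1$. A wedge $\cW$ is an increasing union of double cones $\cO^n$ with closure in $\cW$. The union of the domains of the $\Delta_{\cO^n}^{1/2}$ is a core for $\Delta_\cW^{1/2}$, and $\|\Delta_\cW^{1/2}\xi\|=\|\Delta^{1/2}_{\cO^n}\xi\|$ on the $n$-th domain. So both nets have the same operators $\Delta_\cW$. As the boosts of all wedges generate $G$, (W1) shows that they have the same $U$, and hence the same $\Omega$ up to a phase.

By Lemma~\ref{lem:smear}(a), any hermitian $\phi_1,\dots,\phi_n\in V_\cB$ satisfy the growth condition in Proposition~\ref{prop:loc} for some $k$. The resulting linear dependence holds for euclidean configurations with increasing times, and hence for all configurations by analyticity. As $\Psi^\cA$ is injective, $\cD^\cB_X\subseteq\cD_X^\cA$. The converse inclusion follows by symmetry.
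\end{proof}

From now on $\cA$ and $\cB$ are related. For $|X|=1$ we obtain $V_\cA\Omega=V_\cB\Omega$, and we denote this space by $V$. An element $\phi\in V$ thus defines two forms $\phi^\cA$ and $\phi^\cB$. The adjoints in $\cA$ and $\cB$ define two involutions on $V$, denoted $*$ and $\sharp$. The norms $\|\cdot\|_r$, the spaces $V_k$ and the action of $\SO_d(\C)$ are the same for both nets.

Let $T$ be a unitary which commutes with $U$ and maps each $\cD_X$ onto itself, for example $T=\1$. By Proposition~\ref{prop:inj}, we obtain linear automorphisms
\[ R_X(T):=(\Psi^\cA)^{-1}T\Psi^\cB\ \text{ of }\ V^{\otimes X},\qquad\bR(T):=\mu_\cA^{-1}T\mu_\cB\ \text{ of }\ V\otimes\cD .\]
As $T$ commutes with $E(x)$, the \emph{transition matrices} $R_X(T)$ are invariant under translations of $X$. So they are defined for all finite $X\subseteq\R^d$, and
\begin{equation}\label{eq:RR}
R_{\{0\}\cup X}(T)=(\id\otimes\Psi^\cA)^{-1}\,\bR(T)\,(\id\otimes\Psi^\cB)\quad\text{for}\quad X\subseteq\R^d_+ .
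\end{equation}

\begin{lem}\label{lem:R}
{\rm(a)} For $u\in V^{\otimes n}$, the function $X\mapsto R_X(T)u$ on the configuration space is real analytic with values in a finite dimensional subspace. The family $R_X(T)$ commutes with euclidean motions.

\nin{\rm(b)} $\|\bR(T)w\|_r=(1+o(1))\|w\|_r$, uniformly on finite dimensional subspaces.

\nin{\rm(c)} $R_X(T)$ maps each $V_{k_1}\otimes\cdots\otimes V_{k_n}$ onto itself.
\end{lem}

\begin{proof}
(a) The configurations with $T\Psi^\cB(u)\in\cD^\cA_{k,X}$ form the zero set of an analytic Gram determinant. By Baire's Theorem, this determinant vanishes identically for some $k$. Cramer's rule now gives analyticity. With $\psi':=(T^*\psi^*)^\sharp$, we have
\[ S^\cA(\psi(y)\,R_X(T)u)=S^\cB(\psi'(y)\,u),\]
first for $y\in\R^d_-$ and $X\subseteq\R^d_+$, and then everywhere. The linear map $\psi\mapsto\psi'$ commutes with the Lorentz group, hence with $\SO_d(\C)$. So covariance follows from Proposition~\ref{prop:inj}(b).

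\nin(b) follows from Proposition~\ref{prop:inj}(a) for both nets.

\nin(c) By (b), $\bR(T)$ preserves $V_k\otimes\cD$. In view of \eqref{eq:RR}, $R_X(T)$ preserves the subspace $V_k$ in a given tensor factor whenever the corresponding point has the smallest time. By analyticity, it does so for all configurations.
\end{proof}

In particular, the finite dimensional spaces $\cD_{k,X}$ are the same for both nets. Let $\cZ\subseteq B(\cH)$ be the commutant of the orthogonal projections onto all these spaces. The next lemma uses a standard argument from Cowen--Douglas theory (\cite{CD78}).

\begin{lem}\label{lem:Z}
The von Neumann algebra $\cZ$ commutes with $U$.
\end{lem}

\begin{proof}
For $z\in\cT_1$, let $P_z$ be the projection onto $U(z)V_k$. Let $\cH_k$ be the closed span of these spaces and $\cY\subseteq B(\cH_k)$ the commutant of the $P_z$. An element of $\cZ$ preserves $U(z)V_k$ for euclidean $z$, hence for all $z$ by analytic continuation. So $\cZ$ restricts to a subalgebra of $\cY$.

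Suppose that $Y\in\cY$ vanishes on $U(z_0)V_k$. For $z$ near $z_0$ we have $U(z)V_k=P_zU(z_0)V_k$, so that $Y$ vanishes on these spaces, and hence on $\cH_k$. Therefore $\cY$ is a finite dimensional $C^*$-algebra. The group $G$ acts on it by conjugation, and this is a finite dimensional unitary representation. The translations act trivially, because their spectrum is finite and boost invariant. Hence $\cY$ embeds into $\End(V_k)$, where $h$ acts diagonalizably with real eigenvalues. So the boosts also act trivially on $\cY$. As $\bigcup_k\cH_k$ is dense, the lemma follows.
\end{proof}

Thus $\cZ$ acts on each $V_k$ by a normal $*$-representation with respect to each scalar product $(\cdot,\cdot)_r$. We write $\cZ_k\subseteq\End(V_k)$ for its image. These representations separate the points of $\cZ$. So $\cZ$ is a product of matrix algebras, and its unitary group is compact in the weak topology. The maps $R_X(T)$ and $\bR(T)$ are defined for unitary $T\in\cZ$, and by linearity for all $T\in\cZ$.

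\subsection{The leading part of the transition matrices}

Let $\cL_k\subseteq\End(V_k)$ be the algebra of all $M$ whose operator norms $\|M\|_r$, $0<r\le1$, are bounded. We fix an ultrafilter on $(0,1]$ that converges to $0$, and unitaries $j_r\colon(V_k,\|\cdot\|_r)\to\C^N$. The limit along the ultrafilter defines a homomorphism
\[ \pi\colon\cL_k\to M_N(\C),\qquad\pi(M):=\lim j_rMj_r^{-1}.\]
On $\cZ_k\subseteq\cL_k$ it is an injective $*$-homomorphism. The elements of $\ker\pi$ have spectral radius $0$, so that
\[ \cN_k:=\ker\pi\cap\kappa(\ker\pi)\kappa \]
is a nilpotent algebra. It is a $\cZ_k$-bimodule because $\cZ_k$ commutes with $\kappa$. The elements of $\cL_{k+1}$ preserve $V_k$, and $\cN_{k+1}$ restricts into $\cN_k$. Hence
\[ V^{(0)}:=\{0\},\qquad V^{(j)}:=\{\phi\in V_j:\cN_j\phi\subseteq V^{(j-1)}\} \]
is an increasing and exhaustive filtration of $V$ by finite dimensional subspaces. It is invariant under $\kappa$. It is also invariant under the conjugation $J$ of any net related to $\cA$, because $J$ preserves all norms $\|\cdot\|_r$ and commutes with $\kappa$. By \eqref{eq:pct}, \emph{the filtration is invariant under $*$ and $\sharp$.}

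\begin{prop}\label{prop:delta}
For $T\in\cZ$ and $k\in\N$, there is a unique $\delta(T)\in\cZ_k\otimes\cZ$ such that, on $V_k\otimes\cD$,
\[ \bR(T)-\delta(T)\in\cN_k\otimes\End(\cD).\]
If $T$ is unitary, then so is $\delta(T)$.
\end{prop}

\begin{proof}
Uniqueness follows from $\cZ_k\cap\ker\pi=\{0\}$. For existence we may assume that $T$ is unitary. By Lemma~\ref{lem:R}(b), the partial matrix elements of $\bR(T)$ lie in $\cL_k$. So $\bR(T)=\sum_iM_i\otimes L_i$, where the $M_i$ run through bases of $\ker\pi$, of $\cZ_k$ and of a complement of their sum in $\cL_k$.

By Lemma~\ref{lem:R}(b),(c), the operator $\sum_i\pi(M_i)\otimes L_i$ is unitary on each space $\C^N\otimes\cD_{k',X}$. These spaces form a directed family with dense union. So the operator extends to a unitary element of $M_N(\C)\otimes\cZ$. This shows that $L_i\in\cZ$ whenever $M_i\notin\ker\pi$.

On $V_k\otimes V_{k'}$, we now have
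\[ R_{\{x,y\}}(T)\in\End(V_k)\otimes\cZ_{k'}+\ker\pi\otimes\End(V_{k'}),\]
first for $x_0<y_0$, and then for all $x\ne y$. Exchanging the two points, we also get
\[ R_{\{x,y\}}(T)\in\cZ_k\otimes\End(V_{k'})+\End(V_k)\otimes\ker\pi .\]
If $M_i$ belongs to the complement, it follows that $L_i|_{V_{k'}}\in\cZ_{k'}\cap\ker\pi=\{0\}$ for all $k'$, so that $L_i=0$. Let $\delta(T)$ be the sum of the terms with $M_i\in\cZ_k$. It is unitary, and $\bR(T)-\delta(T)\in\ker\pi\otimes\End(\cD)$.

Finally, consider the smallest subspace $\cE\subseteq\End(V_k)$ such that
\begin{equation}\label{eq:rec}
R_{\{x\}\cup X}(T)-(\id\otimes R_X)(\delta(T))\in\cE\otimes\End(V^{\otimes X})
\end{equation}
for all configurations. By \eqref{eq:RR} and analyticity, $\cE\subseteq\ker\pi$. By covariance, $\cE$ is invariant under conjugation with $\SO_d(\R)$, and $\kappa$ is the action of a rotation. Hence $\cE\subseteq\cN_k$.
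\end{proof}

We define $\tau_n(T)\in\cZ_k^{\otimes n}$ by
\[ \tau_1(T):=T|_{V_k},\qquad\tau_{n+1}(T):=(\id\otimes\tau_n)(\delta(T)).\]
By uniqueness, these operators are compatible for different $k$. We write $\sigma_n(T)$ for the operators obtained in the same way from the pair $(\cA,\cA)$.

\begin{lem}\label{lem:tau}
{\rm(a)} $\tau_n(T)$ commutes with the permutations of the tensor factors.

\nin{\rm(b)} $\sigma_n$ is a normal $*$-representation of $\cZ$, the operator $\tau_n(\1)$ is unitary, and $\tau_n(T)=\sigma_n(T)\tau_n(\1)$.
\end{lem}

\begin{proof}
(a) By \eqref{eq:rec} and induction, $R_X(T)$ and $\tau_n(T)$ have the same image in $(\End(V_k)/\cN_k)^{\otimes n}$. This holds for every $X$ with $n$ elements and every enumeration of $X$. Since $\cZ_k^{\otimes n}$ injects into this quotient, (a) follows.

\nin(b) Let $\bR_0$ and $\delta_0$ belong to the pair $(\cA,\cA)$. From $\bR(TT')=\bR_0(T)\bR(T')$ we get $\delta(TT')=\delta_0(T)\delta(T')$. In particular, $\delta_0$ is a unital homomorphism. It preserves unitaries, so that it is a $*$-homomorphism. The algebraic assertions now follow by induction on $n$. By the proof of (a), $\sigma_n(T)$ depends linearly on the restriction of $T$ to one finite dimensional space $\cD_{k,X}$, and this gives normality.
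\end{proof}

\subsection{Trivializing the leading part}

The following argument is modeled on the uniqueness of symmetric fiber functors (\cite{DR89}). As no dual objects are available here, we use invariant theory directly, in the spirit of \cite{Sc08}.

\begin{prop}\label{prop:t}
There is a unitary $t\in\cZ$ with $\tau_2(t)=t\otimes t$ on $V\otimes V$.
\end{prop}

\begin{proof}
We use the scalar product $(\cdot,\cdot)_1$ on $V_k$. Let $\cI_k$ be the space of linear maps $m\colon V_k\otimes V_k\to V_k$ with $Tm=m\sigma_2(T)$ for all $T\in\cZ$. For $m\in\cI_k$ we put $m':=m\tau_2(\1)$, so that $Tm'=m\tau_2(T)$. The recursive definition of $\tau_n$ gives
\begin{equation}\label{eq:nat}
\tau_n(T)\,(\id^{\otimes(n-1)}\otimes m')=(\id^{\otimes(n-1)}\otimes m)\,\tau_{n+1}(T)\quad\text{for}\quad n\ge1 .
\end{equation}

Let $(m_i)$ be a basis of $\cI_k$ and $(g_j)$ a basis of the commutant of $\cZ_k$ in $\End(V_k)$. We claim that the tuples $(m_i,g_j)$ and $(m_i',g_j)$ lie in the same orbit of the unitary group of $V_k$. The orbits of this compact group are separated by invariant polynomials in the entries and their complex conjugates. These are the $\GL(V_k)$-invariant polynomials in $m_i,m_i^*,g_j,g_j^*$. By the First Fundamental Theorem for $\GL(V_k)$, they are spanned by the constants and the complete contractions
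\begin{equation}\label{eq:contr}
\tr\big(p\circ(b_1\otimes\cdots\otimes b_l)\big).
\end{equation}
Here each $b_\nu$ is one of the maps $m_i,m_i^*,g_j,g_j^*$, their tensor product is an endomorphism of some $V_k^{\otimes n}$, and $p$ permutes the factors.

Let $b_\nu'$ be the corresponding map for the second tuple. The unitaries $\tau_n(\1)$ intertwine $\id\otimes b'_\nu$ with $\id\otimes b_\nu$. For $m_i$ and $m_i^*$ this is \eqref{eq:nat} and its adjoint, and for $g_j$ and $g_j^*$ it follows from $\tau_n(\1)\in\cZ_k^{\otimes n}$. By Lemma~\ref{lem:tau}(a), the same holds with $b_\nu$ in any position, and hence for tensor products of the $b_\nu$. So $\tau_n(\1)$ conjugates $p\circ(b_1'\otimes\cdots\otimes b_l')$ into $p\circ(b_1\otimes\cdots\otimes b_l)$. The traces \eqref{eq:contr} therefore agree for both tuples, which proves the claim.

We thus obtain a unitary $t$ on $V_k$ which commutes with the $g_j$ and satisfies $tm'=m(t\otimes t)$ for all $m\in\cI_k$. It lies in $\cZ_k$, hence lifts to a unitary in $\cZ$. So the compact set
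\[ \cK_k:=\{t\in\cZ\text{ unitary}: m\tau_2(t)=m(t\otimes t)\text{ for all }m\in\cI_k\} \]
is not empty. Extension by zero on the orthogonal complement embeds $\cI_k$ into $\cI_{k+1}$, so that $\cK_{k+1}\subseteq\cK_k$. Pick $t\in\bigcap_k\cK_k$. The normal representation $\sigma_2$ on $V_k\otimes V_k$ embeds into a multiple of some $V_{k'}$, $k'\ge k$. Hence $\cI_{k'}$ separates the points of $V_k\otimes V_k$, and $\tau_2(t)=t\otimes t$ follows.
\end{proof}

We write $R\colon\cP\to\cP$ for the linear bijection given by the $R_X(\1)$. Then $\Psi^\cB=\Psi^\cA\circ R$ and $S^\cB=S^\cA\circ R$, and $R$ fixes $1$ and all elements $\phi(x)$.

\begin{thm}\label{thm:unip}
After replacing $\cB$ by the related net $t\cB t^*$, we have
\begin{equation}\label{eq:unip}
R(\phi(x)u)-\phi(x)Ru\in V^{(j-1)}\otimes V^{\otimes X}\quad\text{for}\quad\phi\in V^{(j)},\ u\in V^{\otimes X},\ x\notin X.
\end{equation}
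The same relation holds for $R^{-1}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Z}, $t\Omega=\lambda\Omega$ with $|\lambda|=1$. The algebra $\cN_k$ annihilates $\1$ because $\|M\1\|_1\le\|M\|_r$ for $r\le 1$. Applying $\tau_2(t)=t\otimes t$ to $\1\otimes\1$ therefore gives $\lambda=\lambda^2$, so that $t\Omega=\Omega$. For the net $t\cB t^*$, the operator $\bR(\1)$ is replaced by $\bR(t)(t\otimes t)^{-1}$. As $\delta(t)=t\otimes t$, this operator lies in $\id+\cN_k\otimes\End(\cD)$ for every $k$. Now \eqref{eq:unip} follows from \eqref{eq:RR} and analyticity. It implies that $R$ maps the finite dimensional spaces $V^{(j)}\otimes V_k^{\otimes X}$ onto themselves, and this gives the relation for $R^{-1}$.
\end{proof}

\section{Unipotent transitions and generalized free fields}\label{sec:5}

In this section $\cA$ and $\cB$ are related nets satisfying \eqref{eq:unip}. It does not follow that $R=\id$. For a free field with particle number $N$, the net $\cB=i^N\cA\,i^{-N}$ is a counterexample, in which $R$ is a twist by a bicharacter as in \cite{Br01}. We show that all examples are of this kind. Unless indicated otherwise, $S$, $\Psi$ and $\theta$ refer to $\cA$.

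\subsection{Annihilators}

We call a linear map on $V$ \emph{lowering} if it maps each $V^{(j)}$ into $V^{(j-1)}$.

\begin{defn}
An \emph{annihilator} $L$ is a family of linear maps $L(x)$ on the spaces $V^{\otimes X}$, $x\notin X$. We require that it is compatible with their inclusions, translation covariant and analytic in $(x,X)$, that $L(x)1=0$, and that
\begin{equation}\label{eq:ann}
L(x)(\psi(y)u)-\psi(y)L(x)u\in V^{(j-1)}\otimes V^{\otimes X}\quad\text{for}\quad\psi\in V^{(j)},\ u\in V^{\otimes X}.
\end{equation}
Then $L(x)\psi(0)=(\partial_L(x)\psi)(0)$ defines lowering maps $\partial_L(x)$, $x\neq0$, and $\overline L(x):=\theta L(\theta x)\theta$ is again an annihilator. We call $L$ a \emph{derivation} if $L(x)(uv)=L(x)u\cdot v+u\cdot L(x)v$.
\end{defn}

The difference of the forms $\phi^\cB$ and $\phi^\cA$ is described by
\[ D_\phi(x)u:=R(\phi(x)R^{-1}u)-\phi(x)u .\]
If $\phi\in V^{(j)}$ and $(\phi_i)$ is a basis of $V^{(j-1)}$, then $D_\phi(x)u=\sum_i\phi_i(x)L_i(x)u$ by \eqref{eq:unip}. The \emph{components} $L_i$ are annihilators, again by \eqref{eq:unip}, and
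\[ (\phi^\cB-\phi^\cA)\Psi(u)=\sum_i\phi_i^\cA\,\Psi(L_i(0)u)\quad\text{for}\quad u\in\cP_+ .\]
We say that $D_\phi$ has \emph{coefficients in} a subspace of $V$ if such an expansion exists with all $\phi_i$ in this subspace. We also note that
\begin{equation}\label{eq:sym} D_\phi(x)\psi(y)=D_\psi(y)\phi(x). \end{equation}

Let
\[ C:=\{c\in V:c^\cA=c^\cB\}=\{c\in V:D_c=0\} \]
be the space of common fields. It is invariant under $*$ and $\sharp$, and both involutions agree on it. As $R$ commutes with multiplication by $c(y)$, $c\in C$, so do all components of all $D_\phi$. We call annihilators with this property \emph{$C$-linear}.

\begin{lem}\label{lem:tri}
Let $M(y)$ be lowering maps, defined for $y$ outside a finite set. Suppose that, with a fixed sign,
\[ S\big((M(y)\phi)(y)\,\psi(y')\big)=\pm S\big(\phi(y)\,(M(y')\psi)(y')\big) \]
for all $\phi,\psi,y,y'$. Then $M=0$.
\end{lem}

\begin{proof}
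Suppose that all $M(y)$ vanish on $V^{(j-1)}$, and let $\psi\in V^{(j)}$. For $\phi:=(M(y')\psi)^*\in V^{(j-1)}$ and $y=y'-2re_0$, the hypothesis reads $\|M(y')\psi\|_r^2=0$.
\end{proof}

The next lemma rests on crossing symmetry: a four-point function can be split into two pairs in several ways.

\begin{lem}\label{lem:der}
Let $\chi\in V$, and let $L$ and $\widetilde L$ be annihilators with
\begin{equation}\label{eq:inner}
S(v\,\chi(x)\,u)=S\big(\widetilde L(x)v\cdot u+v\cdot L(x)u\big)\quad\text{for all}\quad u,v\in\cP .
\end{equation}
Then $\widetilde L=L$, and $L$ is a derivation.
\end{lem}

\begin{proof}
We fix $x$ and suppress the points in the notation. The left hand side of \eqref{eq:inner} only depends on the product $vu$. Comparing $(v,u)=(\phi,\psi)$ with $(\psi,\phi)$ and using Lemma~\ref{lem:tri}, we see that $L$ and $\widetilde L$ agree on single fields.

Put $\beta(\phi,\psi):=L(\phi\psi)-L\phi\cdot\psi-\phi\cdot L\psi$, and define $\widetilde\beta$ likewise. For $\phi\in V^{(a)}$ and $\psi\in V^{(b)}$, we apply \eqref{eq:ann} to both factors and find that these elements lie in $V^{(a-1)}\otimes V^{(b-1)}$. We show by induction on $a+b$ that they vanish. Let $\phi'\in V^{(a-1)}$ and $\psi'\in V^{(b-1)}$ be placed at two further points. Comparing $(v,u)=(\phi'\psi',\phi\psi)$ with $(\phi'\psi,\phi\psi')$, we get
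\[ S\big(\widetilde\beta(\phi',\psi')\,\phi\psi\big)+S\big(\phi'\psi'\,\beta(\phi,\psi)\big)=S\big(\widetilde\beta(\phi',\psi)\,\phi\psi'\big)+S\big(\phi'\psi\,\beta(\phi,\psi')\big).\]
By the induction hypothesis, all terms except the second one vanish. So $S(w\,\beta(\phi,\psi))=0$ for all $w\in V^{(a-1)}\otimes V^{(b-1)}$. After a translation, $x$ and the points of $\phi$ and $\psi$ lie in $\R^d_+$, and we may take $w=\theta\beta(\phi,\psi)$. Then $\Psi(\beta(\phi,\psi))=0$, hence $\beta(\phi,\psi)=0$. The argument for $\widetilde\beta$ is the same.

Finally, comparing $(\phi,\psi u)$ with $(\phi\psi,u)$ gives $S\big(\phi\cdot(L(\psi u)-L\psi\cdot u-\psi\cdot Lu)\big)=0$ for all $\phi$. By Proposition~\ref{prop:inj}(b), $L$ is a derivation. So is $\widetilde L$, and hence $\widetilde L=L$.
\end{proof}

\begin{lem}\label{lem:extract}
Let $\chi\in V$, let $c_1,\dots,c_m\in C$ be linearly independent, and let $L_i,\widetilde L_i$ be $C$-linear annihilators with
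\begin{equation}\label{eq:many}
S(v\,\chi(x)\,u)=\sum_{i=1}^mS\big(c_i(x)\,(\widetilde L_i(x)v\cdot u+v\cdot L_i(x)u)\big)\quad\text{for all}\quad u,v\in\cP .
\end{equation}
Then each pair $(L_i,\widetilde L_i)$ satisfies \eqref{eq:inner} for some $\chi_i\in V$.
\end{lem}

\begin{proof}
By analyticity, it suffices to verify such identities for $x=0$, $v\in\cP_-$ and $u\in\cP_+$. Put $w_i:=\widetilde L_i(0)v\cdot u+v\cdot L_i(0)u$. After renumbering, there is a sequence of scales $r\to0$ along which $\|c_1\|_r\ge\|c_i\|_r$ for all $i$ and $(c_1,c_i)_r/\|c_1\|_r^2$ converges to some $a_i$. Note that $a_1=1$. By $C$-linearity and \eqref{eq:fact},
\[ \|c_1\|_r^{-2}S(v\,c_1^*(-2re_0)\chi(0)\,u)=\|c_1\|_r^{-2}\sum_iS(c_1^*(-2re_0)c_i(0)\,w_i)\to\sum_ia_iS(w_i).\]
By Lemma~\ref{lem:closed}, there is a $\chi'\in V$ with $S(v\chi'(0)u)=\sum_ia_iS(w_i)$. Then $S(v\,c_1(-2re_0)\chi'(0)\,u)$ converges to $\sum_ia_iS(c_1(0)w_i)$. By the same lemma, this limit equals $S(v\chi''(0)u)$ for some $\chi''\in V$.

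The field $\chi-\chi''$ satisfies \eqref{eq:many} with the $m-1$ linearly independent fields $c_i-a_ic_1$, $i\ge2$. By induction on $m$ we obtain $\chi_2,\dots,\chi_m$, and we put $\chi_1:=\chi'-\sum_{i\ge2}a_i\chi_i$.
\end{proof}

\subsection{The Gaussian fields}

We put $s\phi:=(\phi^\sharp)^*$. By \eqref{eq:pct}, $s$ is given by the unitary $J_\cA J_\cB$, which commutes with $U$. In particular, $s$ is diagonalizable on each $V_k$ with eigenvalues of modulus one.

Let $Y\subseteq V$ be the largest subspace which is invariant under $*$ and $\sharp$ and for which all $D_\phi$, $\phi\in Y$, have coefficients in $C$. Let $\fD$ be the span of the components of these $D_\phi$. For $\phi\in Y$ we write $D_\phi=\sum_ic_iL_i$ and $D_{\phi^\sharp}=\sum_ic_iL_i'$ with linearly independent hermitian $c_i\in C$. That $(\phi^\sharp)^\cB$ is the adjoint of $\phi^\cB$ means that
\begin{equation}\label{eq:adj}
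S\big(v\,(s\phi-\phi)(x)\,u\big)=\sum_iS\big(c_i(x)\,(v\cdot L_i(x)u-\overline{L_i'}(x)v\cdot u)\big)
\end{equation}
for $x=0$, $v\in\cP_-$ and $u\in\cP_+$. By analyticity, this holds for all $x$, $u$ and $v$.

\begin{prop}\label{prop:W}
{\rm(a)} The elements of $\fD$ are derivations which commute with $R$.

\nin{\rm(b)} There are a subspace $W\subseteq V$, invariant under $*$ and $\sharp$, and linear bijections $w\mapsto L^\cA_w$ and $w\mapsto L_w^\cB$ from $W$ onto $\fD$ with
\[ S^\cA(w(x)u)=S^\cA(L_w^\cA(x)u),\qquad S^\cB(w(x)u)=S^\cB(L^\cB_w(x)u),\qquad L^\cA_{w^*}=L^\cB_{w^\sharp}.\]

\nin{\rm(c)} For $L,L'\in\fD$ we have $\partial_L(x)W\subseteq\C\1$ and $[L(x),L'(y)]=0$.
\end{prop}

\begin{proof}
(a), (b) We apply Lemmas~\ref{lem:extract} and \ref{lem:der} to \eqref{eq:adj}. They show that every $L\in\fD$ is a derivation, that $\overline{L_i}=-L_i'\in\fD$, and that there is a $\chi_L\in V$ with $S(\chi_L(x)u)=S(L(x)u)$. This field is unique by Proposition~\ref{prop:inj}(b), and $\chi_L^*=\chi_{\overline L}$. The map $L\mapsto\chi_L$ is injective by Lemma~\ref{lem:tri}. Let $W$ be its range.

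If we exchange $\cA$ and $\cB$, then $R$ becomes $R^{-1}$ and $D_\phi$ becomes $-R^{-1}D_\phi R$. As $R$ is $C$-linear, $Y$ does not change and $\fD$ becomes $R^{-1}\fD R$. So $R^{-1}LR$ is a derivation. It agrees with $L$ on single fields, hence $R^{-1}LR=L$. We also obtain fields $\chi'_L$ with $S^\cB(\chi_L'(x)u)=S^\cB(L(x)u)$, and they form a $\sharp$-invariant space. For $u\in\cP_+$,
\[ \la(\chi_L')^\sharp,\Psi^\cB(u)\ra=S^\cB(L(0)u)=S^\cA(L(0)Ru)=\la\chi_L^*,\Psi^\cB(u)\ra .\]
Thus $(\chi'_L)^\sharp=\chi_L^*$, and (b) follows.

\nin(c) By (a), each $L\in\fD$ acts on $\cD$ through $L(0)$, and it does not matter whether we use $\Psi^\cA$ or $\Psi^\cB$. Put $M_w:=L^\cA_{w^*}=L^\cB_{w^\sharp}$, and let $\dagger$ denote the adjoint form. By (b) and the derivation property,
\[ w^\cA=M_w^\dagger+L_w^\cA\quad\text{and}\quad w^\cB=M_w^\dagger+L^\cB_w \]
as forms on $\cD$. So $D_w$ has coefficients in $\C\1$. For $\phi\in Y$, \eqref{eq:sym} now shows that $\sum_ic_i(x)L_i(x)w(y)\in V\otimes\C\1$. This is the first assertion.

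For $L=L_w^\cA$ and $L'=L^\cA_{w'}$ it implies that
\[ S(w(x)w'(y)u)=S(w(x)w'(y))\,S(u)+S(L'(y)L(x)u).\]
By symmetry, $S$ vanishes on the range of the derivation $[L(x),L'(y)]$. This derivation is zero by Lemma~\ref{lem:tri}.
\end{proof}

Let $\fd\subseteq\End(V)$ be the span of the commuting maps $\partial_L(x)$, $L\in\fD$. They annihilate $C$, and they restrict to linear functionals on $W$. These functionals separate the points of $W$ because
\begin{equation}\label{eq:sep}
\partial_{L^\cA_{w^*}}(-2re_0)\,w=\|w\|_r^2\,\1 .
\end{equation}

For $w\in W$, $\psi\in V$ and $L=L^\cA_w$, we have
\[ S(w(x)\psi(0)u)-S((\partial_L(x)\psi)(0)\,u)=S(\psi(0)L(x)u).\]
The right hand side is continuous in $x=0$. So Lemma~\ref{lem:closed} yields a \emph{normal product} $w\diamond\psi\in V$ with
\begin{equation}\label{eq:np}
S^\cA((w\diamond\psi)(x)\,u)=S^\cA(\psi(x)L_w^\cA(x)u),\qquad(w\diamond\psi)^\cA=M_w^\dagger\psi^\cA+\psi^\cA L^\cA_w .
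\end{equation}
As a distribution vector, $w\diamond\psi=M_w^\dagger\psi$. The same construction in $\cB$ therefore leads to the same element of $V$, so that \eqref{eq:np} also holds with $\cB$ in place of $\cA$.

\begin{lem}\label{lem:wick}
The map
\[ \Sym(W)\otimes C\to V,\qquad w_1\cdots w_n\otimes c\mapsto w_1\diamond(\cdots\diamond(w_n\diamond c)),\]
is well defined and injective. Its range $V'$ is invariant under $*$ and $\sharp$. Each $\partial\in\fd$ acts on $V'$ as the derivative in the direction of the functional $\partial|_W$. For $\phi\in V'$, $D_\phi$ has coefficients in $V'$.
\end{lem}

\begin{proof}
The map is well defined because the elements of $\fD$ commute. We evaluate $S(w'(y)(w\diamond\psi)(0)u)$ in two ways, by removing either $w'$ or $w$ first. For $\partial=\partial_{L^\cA_{w'}}(y)$ this gives
\[ \partial(w\diamond\psi)=(\partial w)\psi+w\diamond\partial\psi ,\]
which describes the action of $\fd$. The kernel of our map is invariant under these derivatives. If it were non-zero, then by \eqref{eq:sep} it would contain a non-zero element of $C$, which is absurd.

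Taking adjoints in \eqref{eq:np}, we get $(w\diamond\psi)^*=w^*\diamond\psi^*$ and $(w\diamond\psi)^\sharp=w^\sharp\diamond\psi^\sharp$. Finally, suppose that $\psi^\cB=\sum_i\psi_i^\cA K_i$, where $\psi_i\in V'$ and the $K_i$ are polynomials in elements of $\fD$. Then
\[ (w\diamond\psi)^\cB=\sum_i(w\diamond\psi_i)^\cA K_i+\sum_i\psi_i^\cA K_i(L_w^\cB-L_w^\cA),\]
and the last assertion follows by induction on the degree.
\end{proof}

\begin{thm}\label{thm:wick}
$V=V'\cong\Sym(W)\otimes C$.
\end{thm}

\begin{proof}
{\bf Step 1:} $Y\subseteq V'$. For $\phi\in Y$, formula \eqref{eq:adj} with $v=1$ shows that $s\phi-\phi=\sum_i\chi_{L_i}\diamond c_i\in V'$. If $s\phi=\phi$, then all $\chi_{L_i}$ vanish by Lemma~\ref{lem:wick}, so that $D_\phi=0$ and $\phi\in C$. As $s$ is diagonalizable on $Y$, the claim follows.

We now assume that $V^{(j-1)}\subseteq V'$ and prove that $V^{(j)}\subseteq V'$. Put
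\[ Y':=\{\phi\in V^{(j)}+V':\fd\phi\subseteq C\}.\]

\nin{\bf Step 2:} $V^{(j)}\subseteq Y'+V'$. Let $\phi\in V^{(j)}$. Then $\fd\phi\subseteq V^{(j-1)}\subseteq\Sym(W_0)\otimes C$ for some finite dimensional $W_0\subseteq W$. By \eqref{eq:sep}, there are $\partial_1,\dots,\partial_m\in\fd$ that restrict to a basis of the dual of $W_0$. As $\partial_a\partial_b\phi=\partial_b\partial_a\phi$, the polynomial Poincar\'e Lemma gives a $p\in\Sym(W_0)\otimes C$ with $\partial_ap=\partial_a\phi$ for all $a$. For $\partial\in\fd$, the element $\partial(\phi-p)\in\Sym(W_0)\otimes C$ is annihilated by all $\partial_a$, hence lies in $C$. So $\phi-p\in Y'$.

\nin{\bf Step 3:} $Y'\subseteq Y$. The space $Y'$ is $*$-invariant because $\fD$ is invariant under $L\mapsto\overline L$. By symmetry, it is also $\sharp$-invariant. For $\phi\in Y'$, we write $D_\phi=\sum_i\phi_iL_i$ with $\phi_i\in V'$ and linearly independent annihilators $L_i$. It remains to show that $\phi_i\in C$.

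Any $L\in\fD$ is a derivation commuting with $R$, and $\partial_L(y)\phi\in C$. Hence $L(y)D_\phi(0)=D_\phi(0)L(y)$, i.e.,
\[ \sum_i(\partial_L(y)\phi_i)(0)\,L_i(0)u=\sum_i\phi_i(0)\,[L_i(0),L(y)]u .\]
The right hand side is continuous in $y=0$. As the $L_i$ are linearly independent, $\partial_L(y)\phi_i$ stays bounded as $y\to0$, for every $L\in\fD$. This property of $\phi_i$ is preserved by the action of $\fd$.

If $\phi_i$ had positive degree, then repeated differentiation would produce an element $c+\sum_aw_a\diamond c_a$ with the same property, where the $c_a$ are linearly independent and $w_1\ne0$. By \eqref{eq:sep}, $\|w_1\|_r$ would be bounded, so that $w_1\in\C\1$ by \eqref{eq:V0}. This contradicts $S(w_1(x))=S(L^\cA_{w_1}(x)1)=0$.

The three steps show that $V^{(j)}\subseteq V'$, and the theorem follows by induction.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm:fields}
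Let $\cA$ and $\cB$ be admissible nets for which {\rm Theorem~\ref{thm:main}(c)} holds. Then there is a unitary $\Gamma$ which maps $\Omega_\cB$ to $\Omega_\cA$, intertwines the translations and satisfies $\Gamma V_\cB\Gamma^*=V_\cA$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rel} and Theorem~\ref{thm:unip}, we may assume that the nets are related and that \eqref{eq:unip} holds. Let $q$ be a Borel square root of the unitary $s$. It commutes with $U$ and preserves $W$. If $sw=\lambda w$, then $w^\sharp=\overline\lambda w^*$ and $sw^*=\lambda w^*$. Hence
\[ q(w^\sharp)=(qw)^*\quad\text{for}\quad w\in W.\]
For $x\in\R^d_-$ and $y\in\R^d_+$, and then for all $x\ne y$, this implies
\[ S^\cB(w(x)w'(y))=\la E(\theta x)w^\sharp,E(y)w'\ra=\la E(\theta x)(qw)^*,E(y)qw'\ra=S^\cA((qw)(x)\,(qw')(y)).\]

Using Theorem~\ref{thm:wick}, we define the bijection $Q:=\Sym(q)\otimes\id_C$ of $V$ and let it act factorwise on $\cP$. Then $Q(\phi^\sharp)=(Q\phi)^*$, and the preceding identity shows that $QL_w^\cB=L^\cA_{qw}Q$. We claim that $S^\cB=S^\cA\circ Q$. This is clear for products of fields in $C$. The general case follows from \eqref{eq:np} by induction on the total degree:
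\[ S^\cB((w\diamond\psi)(x)u)=S^\cB(\psi(x)L^\cB_w(x)u)=S^\cA((Q\psi)(x)L^\cA_{qw}(x)Qu)=S^\cA\big(Q((w\diamond\psi)(x)u)\big).\]
By (W2), $\Gamma\Psi^\cB(u):=\Psi^\cA(Qu)$ defines a unitary. It fixes $\Omega$ and commutes with all $E(x)$, hence with the translations. It satisfies $\Gamma\phi^\cB\Gamma^*=(Q\phi)^\cA$ on $\cD$, and thus on $\cH^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are immediate. If (c) holds, then the unitary $\Gamma$ from Theorem~\ref{thm:fields} maps the smeared fields of $\cB$ in any region onto those of $\cA$. This proves (a) if both nets are generated by their point fields. By (W1), $\Gamma$ always maps $\cB(\cW)$ onto $\cA(\cW)$ for all wedges, and this proves (a) if both nets are Haag dual.
\end{proof}

\subsection{An example: Double cones do not suffice}

The following example transfers the method of Gassmann and Sunada (\cite{Su85}) to nets.

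\begin{ex}\label{ex:gassmann}
Let $\cF$ be the net of $26$ free scalar fields $\varphi_a$ of the same positive mass on $\R^{1,3}$. The symmetric group $K=S_{27}$ acts on it through its standard representation on $\R^{26}$. We embed $K_1:=(\mathbb Z/3)^3$ and the Heisenberg group $K_2$ over $\mathbb F_3$ into $K$ by their regular actions. Let $p_j\in\R[K]$ be the average over $K_j$, and let $\cA_j$ be the net of $K_j$-fixed points on $p_j\cH$. The arguments in Remark~\ref{rem:adm}(c) also apply to finitely many fields. Averaging over $K_j$ then shows that $\cA_j$ is admissible and Haag dual, and that its point fields are the invariant Wick polynomials.

All non-trivial elements of $K_1$ and $K_2$ are products of nine $3$-cycles. Hence the representations of $K$ on $\R[K/K_1]$ and $\R[K/K_2]$ are equivalent, and there is a $v\in\R[K]$ with $v^*v=p_1$ and $vv^*=p_2$. For a double cone $\cO$, the subspace $\sH_\cF(\cO)$ is a module over $\R[K]$, and $\sH_{\cA_j}(\cO)=p_j\sH_\cF(\cO)$. So $v$ is a unitary $p_1\cH\to p_2\cH$ with $v\sH_{\cA_1}(\cO)=\sH_{\cA_2}(\cO)$ for all double cones.

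However, the two nets are not isomorphic. The hermitian elements of $V_2$ with vanishing vacuum expectation are the fields $\sum_{a,b}Q_{ab}\,{:}\varphi_a\varphi_b{:}$, where $Q$ is real symmetric and commutes with $K_j$. Their two- and three-point functions are universal multiples of $\tr(Q_1Q_2)$ and $\tr(Q_1Q_2Q_3)$. So the net determines the Jordan algebra of these matrices. It is $\R^{13}$ for $K_1$ and $\R^4\oplus\Herm_3(\C)$ for $K_2$.
\end{ex}

\section{Perspectives}

\subsection{Which nets of standard subspaces come from algebras?}

By Theorem~\ref{thm:main}, the theories considered here are classified by their nets of standard subspaces. It remains to describe the nets that occur. Our proof does not provide a formula for the product, because the unitary $t$ in Proposition~\ref{prop:t} is obtained by a compactness argument. An intrinsic characterization would turn the construction of interacting models into a problem on standard subspaces. Example~\ref{ex:gassmann} indicates that disconnected regions will be essential for this.

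\subsection{More general nets}

We do not know whether Theorem~\ref{thm:main} holds for nets without point fields, or whether (A3) can be omitted. On the other hand, the short distance arguments in Section~\ref{sec:3} are of a local nature, and Section~\ref{sec:5} mainly uses reflection positive, analytic and symmetric correlation functions. This suggests an analogous result on de Sitter space and on Anti-de Sitter space, where the sphere and hyperbolic space take the place of $\R^d$.

\appendix

\section{Smeared forms and product functionals}\label{app}

In this appendix we prove two lemmas that are used in Sections~\ref{sec:2} and \ref{sec:3}. The first one is essentially contained in \cite{FH81}. For a form $\alpha$ with $|\alpha|_\ell<\infty$ and a Schwartz function $g$ on $\R$, we put $\alpha[g]:=\int g(t)e^{itH}\alpha e^{-itH}\,dt$.

\begin{lem}\label{lem:smear}
{\rm(a)} $\|\Lambda^m\alpha[g]\Lambda^{-m-2\ell}\|\le2^{m+\ell}|\alpha|_\ell\sum_{j\le m+\ell}\|g^{(j)}\|_1$ for $m\in\N_0$. The same estimate holds for smearing in space-time, with time derivatives of the test function.

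\nin{\rm(b)} If $\phi\in V$ and $g\in C_c^\infty((-r,r))$, then the closure of $\phi[g]$ is affiliated with $\cA(\cO_r)$.

\nin{\rm(c)} Let $\cO$ be a multicone with components $\cO^1,\dots,\cO^n$, and let $g_j\in C_c^\infty(\cO^j,\R)$. For hermitian $\alpha_j\in V$, we have $\alpha_1(g_1)\cdots\alpha_n(g_n)\Omega\in\sH_\cA(\cO)$. The same holds for hermitian $\alpha_j\in\cA(\cO_\rho)+V$ if $\cO_\rho+\operatorname{supp}g_j\subseteq\cO^j$.
\end{lem}

\begin{proof}
(a) From $[H,\alpha[g]]=i\alpha[g']$ we get $\Lambda^{m+\ell}\alpha[g]=\sum_j\binom{m+\ell}ji^j\alpha[g^{(j)}]\Lambda^{m+\ell-j}$, which implies the estimate.

\nin(b) By (a), $\phi[g]$ is a pointwise limit on $\cH^\infty$ of operators $A_m[g]\in\cA(\cO_{r'})$ for some $r'<r$. Let $B\in\cA(\cO_r)'$, and let $g_0$ be a test function with small support. Then $B[g_0]$ preserves $\cH^\infty$ and commutes with the $A_m[g]$, hence with the closure of $\phi[g]$. As $B$ is a strong limit of such operators, (b) follows.

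\nin(c) Approximate the point fields by bounded hermitian operators localized near $0$, and use (a).
\end{proof}

\begin{lem}\label{lem:nuc}
For an admissible net there is a constant $K$ with the following property. Let $\cM_1\subseteq\cA(\cO_\rho)$ and $\cM_2\subseteq\cA(\cO_{\rho'})'$ be von Neumann algebras, and let $B_0\in\cA(\cO_{\rho'})'$ with $\|B_0\|\le1$. If
\[ |\omega(B_0AB)|\le\eps\|A\|\|B\|\quad\text{for}\quad A\in\cM_1,\ B\in\cM_2,\]
then $|\omega(B_0M)|\le K\eps^{1/2}\|M\|$ for all $M\in\cM_1\vee\cM_2$.
\end{lem}

\begin{proof}
We may assume that $0<\eps\le1$. With $\Delta:=\Delta_{\cO_{\rho'}}$, we have
\[ \omega(B_0AB)=\la\Delta^{-1/4}(B_0B)^*\Omega,\Delta^{1/4}A\Omega\ra\quad\text{and}\quad\|\Delta^{-1/4}(B_0B)^*\Omega\|\le\|B\|.\]
By (A2), the operator $\beta\colon\cM_2\to\cM_1^*$ defined by this bilinear form is a sum of rank one operators $\beta_j$ with $\|\beta_j\|\le K_0j^{-3}$, where $K_0$ only depends on the net. By Auerbach's Lemma, there is a projection $P$ of nuclear norm at most $m$ onto the span of the ranges of $\beta_1,\dots,\beta_m$. As $\beta=P\beta+(\id-P)\sum_{j>m}\beta_j$, the nuclear norm of $\beta$ is at most
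\[ m\eps+(1+m)K_0\sum_{j>m}j^{-3}\le m\eps+K_0/m .\]
For $m=\lceil\eps^{-1/2}\rceil$, this is at most $(2+K_0)\eps^{1/2}$.

By the Schlieder property, multiplication is injective on the algebraic tensor product of $\cM_1$ and $\cM_2$ (\cite{Ro70}). So the operator norm dominates the minimal $C^*$-norm, for which a product functional $\lambda_1\otimes\lambda_2$ has norm $\|\lambda_1\|\|\lambda_2\|$. This proves the estimate on the $*$-algebra generated by $\cM_1$ and $\cM_2$. Kaplansky's Density Theorem extends it to $\cM_1\vee\cM_2$.
\end{proof}

\end{document}
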